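\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\mathbf{e}_+}
\newcommand{\emi}{\mathbf{e}_-}
\newcommand{\nO}{n_{\rm ODE}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bs}{\langle s\rangle}
\newcommand{\tU}{\widetilde U}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Uniform Quantization Condition for the Staggered Six-Vertex Model and the Range of the ODE/IQFT Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

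\begin{abstract}
We study the tower of Bethe states of the ${\cal Z}_2$ staggered six-vertex model in which $n$ of the $L$ roots are moved from one root line to the other. We ask two questions: up to which $n$ is the ODE/IQFT quantization condition correct, and what replaces it beyond that point?

We prove a single quantization condition whose error is a negative power of $L$, uniformly on the whole tower $0\le n\le L/2$, for every anisotropy $0<\gamma<\pi/2$. A uniform formula for the energy accompanies it. For small $n$ it reduces to the ODE/IQFT condition, with error $O(L^{-2\min(1,\zeta)+\epsilon})$, where $\zeta=\pi/\gamma-2$.

For large $n$ we find the leading error of the ODE/IQFT condition in closed form. The condition breaks down at $n\sim(L\log L)^{2/3}$ if $\gamma\le\pi/3$, and at $n\sim L^{2\zeta/(1+2\zeta)}\log L$ if $\gamma>\pi/3$, $\gamma\ne2\pi/5$. The proofs use a comparison principle for the Bethe equations and make no assumption on the existence of a scaling limit.
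\end{abstract}

\section{Introduction}

An integrable lattice system with finitely many states per site can have a continuous spectrum of scaling dimensions. The basic example is a staggered case of Baxter's inhomogeneous six-vertex model \cite{Bax}, where this behaviour was found by Jacobsen, Saleur and Ikhlef \cite{JS,IJS08}. The subject remains active: see \cite{Sed} for a spin-1 analogue and \cite{APT} for a recent ODE approach to spin chains.

The Bethe roots of the low-lying states lie on two lines. Moving $n$ roots from one line to the other generates a tower of states, which are distinguished by a real quasi-momentum $s$. The relation between $n$, $s$ and the size $L$ is called the quantization condition. It determines the density of states.

Ikhlef, Jacobsen and Saleur \cite{IJS12} analysed linear integral equations with finite Fermi points by the Wiener--Hopf method. They noted that these equations apply strictly only for $s\propto L$, and they took the phase shift at finite $s$ from the black hole sigma model. Bazhanov, Kotousov, Koval and Lukyanov \cite{BKKL19,BKKL21} obtained the full condition from the ODE/IQFT correspondence, assuming a scaling limit at fixed $s$.

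Finite systems were treated with non-linear integral equations (NLIEs) by Candu and Ikhlef \cite{CI}, by Frahm and Seel \cite{FS}, and by Azhari and Kl\"umper \cite{AK}. The last work is the closest to ours. It finds numerically, for $n\le3$, that the ODE/IQFT results are accurate to $O(L^{-2})$, and states this rate for $\pi/4<\gamma<\pi/2$. Its NLIEs have to be modified when $n$ becomes large compared with $\log L$, because zeros of the eigenvalue function cross the contours.

Here we treat all $0\le n\le L/2$ and all $0<\gamma<\pi/2$ analytically. We prove one quantization condition that joins the regime of \cite{BKKL19,AK} to the macroscopic regime of \cite{IJS12}, and we locate the point at which the ODE/IQFT condition fails. The method is to enclose the Bethe roots between two explicit configurations, which we call barriers. Monotonicity of Bethe-type equations was used earlier by Avila \cite{Avila} for Voros' exact quantization scheme. For rigorous work on root densities in the homogeneous model see \cite{Koz,DKKMT}.

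Section 2 defines the states and gives the results. Section 3 contains the comparison principle. Barriers are built from a linear integral equation in Section 4, and from the spectrum of the ODE in Section 5. Section 6 treats the energy and completes the proof, and Section 7 lists open problems. The Wiener--Hopf calculation and the analysis of the ODE are in the appendices.

\section{The staggered six-vertex model: Bethe equations and quantization conditions}

We use the conventions of \cite{AK}. The periodic chain has $2L$ sites with $L$ even, and $0<\gamma<\pi/2$. We put
\[
a=\frac\pi\gamma,\quad \zeta=a-2,\quad g=\frac a\zeta,\quad \mu=\min(1,\zeta),\quad v_F=g\sin2\gamma,\quad
L_0=\frac{\sqrt\pi\,\Gamma(1+\frac1\zeta)}{2\Gamma(\frac32+\frac1\zeta)}.
\]
Note that $g\mu=\min(g,a)>1$. The eigenvalues of the transfer matrix obey
\[
\Lambda(z)q(z)=\Phi(z-\ir\gamma)q(z+2\ir\gamma)+\Phi(z+\ir\gamma)q(z-2\ir\gamma),
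\]
with $\Phi=\sinh^Lz$ and $q=\prod_j\sinh\frac12(z-z_j)$. We take $M_+=L/2+n$ roots $x_j+\ir\pi/2$ and $M_-=L/2-n$ roots $y_j-\ir\pi/2$. Define
\[
P_{1,2}(x)=\frac{\sin2\gamma}{2\pi(\cosh x\mp\cos2\gamma)},\qquad f(x)=\frac1\pi\arctan(\tan\gamma\tanh x),
\]
and $N_+(x)=\frac12\sum_j\sgn(x-x_j)$, $N_-(x)=\frac12\sum_j\sgn(x-y_j)$. The counting functions are $u_\pm=Lf+P_1*N_\pm-P_2*N_\mp$, where $*$ is the ordinary convolution. The Bethe equations with consecutive quantum numbers read
\begin{equation}\label{BAE}
u_+(x_j)=j-\tfrac12(M_++1),\qquad u_-(y_j)=j-\tfrac12(M_-+1).
\end{equation}
An \emph{$n$-state} is a real solution of \eqref{BAE} with $x_1<x_2<\dots$ and $y_1<y_2<\dots$ that is symmetric under $x\to-x$. Its energy, counted from the reference state, and its quasi-momentum are
\begin{equation}\label{EK}
E=-2\pi\sin2\gamma\int f'\,d(N_++N_-),\qquad K=4g\gamma s=\int k_0\,d(N_+-N_-),
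\end{equation}
with $k_0(x)=\log\frac{\cosh x+\sin\gamma}{\cosh x-\sin\gamma}$. The ground state has root density $\rho_0(x)=g/(2\pi\cosh gx)$ on both lines, and we call its bulk energy $Le_0$. The ODE/IQFT condition \cite{BKKL19} is $n\simeq\nO(s)$, where
\begin{equation}\label{nODE}
\nO(s)=\frac2\pi\Big[s\log\frac{2^gL}{L_0}-\Im\log\Gamma(\tfrac12+\ir s)\Big].
\end{equation}

The second ingredient is the density equation of \cite{IJS12}, in the case where only the minority line has a Fermi point $B\ge0$. Let $R$ and $S$ be the kernels with Fourier transforms
\[
\hat R(k)=\frac{\cosh((\pi-3\gamma)k)}{\cosh((\pi-\gamma)k)},\qquad \hat S(k)=\frac{\cosh(\gamma k)}{\cosh((\pi-\gamma)k)}.
\]
Let $\varphi=\varphi_B$ be the bounded solution of
\begin{equation}\label{phi}
\varphi=R*\varphi\quad(|x|\le B),\qquad \varphi=\rho_0\quad(|x|>B),
\end{equation}
and put $\rho_+=\rho_0+S*\varphi$, $\rho_-=\rho_0-\varphi$. We define two functions $F$ and $\cE$ through the parameter $B$:
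\begin{equation}\label{Fdef}
\tau=\frac1{4g\gamma}\int k_0(\rho_+-\rho_-),\qquad F(\tau)=\int\varphi,\qquad \cE(\tau)=-2\pi\sin2\gamma\int f'(\rho_++\rho_-).
\end{equation}
Section 4 shows that $\tau(B)$ decreases to $0$. Beyond $\tau(0)$ we continue both functions with slope one, and we take $F$ odd and $\cE$ even. The uniform quantization function is
\begin{equation}\label{nL}
n_L(s)=L\,F(s/L)+\frac2\pi\Big[s\log|s|-s-\Im\log\Gamma(\tfrac12+\ir s)\Big].
\end{equation}

\begin{theorem}
Fix $0<\gamma<\pi/2$ and let $L$ be large. All error terms are uniform in $n$.

\noindent{\rm(a)} There is $\epsilon_0>0$ such that for every $0\le n\le L/2$ there is an $n$-state with
\[
n=n_L(s)+O(L^{-\epsilon_0}),\qquad E=L\,\cE(s/L)-\frac{\pi v_F}{3L}+O\big((1+s^2)L^{-1-\epsilon_0}\big).
\]
{\rm(b)} For each $\epsilon>0$ there is $\theta>0$ such that for $0\le n\le L^\theta$ there is an $n$-state with
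\[
n=\nO(s)+O(L^{-2\mu+\epsilon}),\qquad E=Le_0+\frac{2\pi v_F}L\Big(-\frac16+\frac{2s^2}\zeta\Big)+O(L^{-1-2\mu+\epsilon}).
\]
{\rm(c)} For all $\epsilon,\theta>0$ and $L^\theta\le n\le L/2$ there is an $n$-state with
\[
n=LF(s/L)+O(n^{-1+\epsilon}),\qquad E=L\,\cE(s/L)+O(L^{-1+\epsilon}).
\]
If also $n/L\to0$, then
\begin{equation}\label{dev}
n-\nO(s)=O(n^{-1+\epsilon})+
\begin{cases}
(C_1+o(1))\,s^3L^{-2}\log(L/s),&\gamma<\pi/3,\\
(C_1+\frac2\pi+o(1))\,s^3L^{-2}\log(L/s),&\gamma=\pi/3,\\
(C_2+o(1))\,s^{1+2\zeta}L^{-2\zeta},&\gamma>\pi/3,
\end{cases}
\end{equation}
where
\[
C_1=\frac{8L_0^2\,\Gamma(\frac52+\frac2\zeta)}{3\pi^{3/2}\,\Gamma(1+\frac2\zeta)},\qquad
C_2=-\frac{2\cot\pi\zeta}{\pi(1+\zeta)}\,\frac{\Gamma(\frac32+\zeta)^2}{\Gamma(1+\zeta)^2}\,(2L_0)^{2\zeta}.
\]
\end{theorem}

For large $n=o(L)$, $s$ is of order $n/\log(L/n)$. So within the range $n=o(L)$, the error of the ODE/IQFT condition for these states tends to zero if and only if
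\[
n=o\big((L\log L)^{2/3}\big)\quad(\gamma\le\tfrac\pi3),\qquad
n=o\big(L^{2\zeta/(1+2\zeta)}\log L\big)\quad(\gamma>\tfrac\pi3,\ \gamma\ne\tfrac{2\pi}5).
\]
The exponent $2\zeta$ is familiar from the XXZ chain \cite{Luk}, to which the ground state reduces. It is not the leading one at the values $\gamma=0.8$ and $0.9$ shown in \cite{AK}, which lie below $\pi/3$.

Below, $c$ and $C$ are positive constants independent of $L$ and $n$. The sign $\asymp$ means two-sided bounds with such constants.

\section{Counting functions and barriers}

We reverse the sign of the second line and write $\mathbf e_\pm=(1,\pm1)$,
\[
V=(N_+,-N_-),\qquad U[V]=(u_+,-u_-)=Lf\,\emi+\cP V,\qquad \cP=\begin{pmatrix}P_1&P_2\\P_2&P_1\end{pmatrix}*\ .
\]
The entries of $\cP$ are positive and $\asymp\er^{-|x|}$. Each row has total mass one, which is the origin of the singular kernel in \cite{CI,AK}. On odd functions $\cP$ acts on $x>0$ with the non-negative kernel $\cP(x-t)-\cP(x+t)$. We compare odd functions componentwise on $x>0$. Then both $U[V]$ and $K[V]=-2\int_0^\infty k_0'\,\ep\cdot V$ increase with $V$.

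Equations \eqref{BAE} say that $U_i[V]=V_i$ at each jump of $V_i$, where $V_i$ is given its midpoint value. Let $N_0=\int_0^x\rho_0$ and
\[
\Xi=V-U[V]=(1-\cP)(V-LN_0\emi).
\]
For any root configuration, and also for continuous root densities, the Fourier transforms of Appendix A turn \eqref{EK} into
\begin{equation}\label{dressed}
K=g\int\tanh(gx)\,\ep\cdot\Xi\,dx,\qquad E-Le_0=2\pi\sin2\gamma\int\rho_0'\,\emi\cdot\Xi\,dx.
\end{equation}

Consider symmetric configurations with $M_\pm$ distinct points on the two lines. We call $V$ an \emph{upper barrier} if $U_i[V]<V_i$ at every jump of $V_i$ in $(0,\infty)$. We call it a \emph{lower barrier} if the opposite strict inequalities hold. In a lower barrier the outermost $x_j$ may be infinite.

\begin{lemma}\label{comp}
If $V^\dn\le V^\up$ are a lower and an upper barrier, there is an $n$-state $V$ with $V^\dn\le V\le V^\up$.
\end{lemma}

\begin{proof}
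The differences of the two sides of \eqref{BAE} form the gradient of a Yang--Yang action $\mathcal Y$ \cite{YY}. Up to bounded terms, its source term is $\frac\gamma\pi L|x|$. Its pair terms are $(\frac12-\frac\gamma\pi)|x-x'|$ on the same line and $-\frac\gamma\pi|x-y|$ across the lines. The quantum numbers $I_j$ of a line satisfy $\sum I_jx_j\le\frac12\sum_{i<j}|x_i-x_j|$. If $\xi_i$ runs over all $L$ roots, this gives
\[
\mathcal Y\ge\frac\gamma\pi\Big(L\sum_i|\xi_i|-\sum_{i<j}|\xi_i-\xi_j|\Big)-\text{const}\ge\frac\gamma\pi\sum_i|\xi_i|-\text{const}.
\]
So $\mathcal Y$ has a minimum over the symmetric configurations in which each positive root lies between its two barrier positions. Sorting the roots preserves this set and does not increase $\mathcal Y$. We may therefore take the minimizer $V$ ordered.

Suppose that $x_j$ sits at its position in $V^\up$. Then $u_+(x_j)\le U_1[V^\up](x_j)<I_j$, so moving $x_j$ into the allowed interval lowers $\mathcal Y$. The other three boundary cases are excluded in the same way. Hence \eqref{BAE} holds, and the roots are distinct because their quantum numbers are.
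\end{proof}

The Bethe vector of an $n$-state does not vanish. By Slavnov's formula \cite{Sla}, its product with a dual Bethe vector with generic parameters $v_i$ is a non-zero multiple of $\det[\partial\Lambda(v_i)/\partial z_j]$. It suffices to show that the functions $\partial\Lambda/\partial z_j$ are linearly independent. A relation between them gives a variation $\phi=\delta\log q$ for which
\[
q(z+\ir\gamma)q(z-\ir\gamma)\,[\phi(z+\ir\gamma)-\phi(z-\ir\gamma)]/\Phi(z)
\]
has period $2\ir\gamma$. Its poles lie in $\ir\pi\mathbb Z$, so it has none. It decays as $\Re z\to\pm\infty$, so it is zero. Thus $\phi$ has period $2\ir\gamma$. Its poles lie on the root lines, so it has none either, and the relation is trivial.

Let $\saw(u)$ be the nearest point of $\mathbb Z$, or of $\mathbb Z+\frac12$, minus $u$. Where a function $U_i$ is monotone and takes the quantum numbers at the jumps of $V_i$, we have $V_i-U_i=\saw(U_i)$.

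\begin{lemma}\label{sawlem}
{\rm(a)} If $u$ is strictly monotone on an interval, then on that interval
$|\int w\saw(u)|\le\sup|w/u'|+\operatorname{Var}(w/u')$.

{\rm(b)} Let $w$ be smooth and supported in an interval of bounded length on which $|u'|\ge\lambda$ and $|u^{(m)}|\le C_m\lambda$ for $m\ge1$. Then $\int w\saw(u)=O(\lambda^{-N}\|w\|_{C^N})$ for every $N$. The same holds with $\saw^2-\frac1{12}$ in place of $\saw$.
\end{lemma}

\begin{proof}
Take $u$ as the variable and integrate by parts, using periodic primitives of mean zero.
\end{proof}

\section{Barriers: integral equation version}

We first collect the properties of \eqref{phi}. By Appendix A, $R$ and $S$ are probability densities with $R,S\asymp\er^{-\kappa|x|}$ and $|R'|+|S'|\le C\er^{-\kappa|x|}$. Here $\kappa=\pi/(2\pi-2\gamma)<1$.

Take bounded even data $d\ge0$ on $|x|>B$ and extend them by $d=R*d$ on $[-B,B]$. The Neumann series gives $d(x)=\int_{|t|>B}d(t)\int R(t-y)\,m_x(dy)\,dt$, with a positive measure $m_x$ on $[-B,B]$. The weight of $d(t)$, symmetrized in $t$, is $\asymp\er^{-\kappa(|t|-B)}$ times a function of $x$. Since $d=1$ is reproduced, that function is $\asymp1$. Therefore, uniformly in $B$,
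\begin{equation}\label{harnack}
d(x)\asymp\int_B^\infty d(t)\,\er^{-\kappa(t-B)}dt\qquad(|x|\le B).
\end{equation}
Applying this to $\rho_0$ and to $\rho_0(B)-\rho_0$ gives $c\rho_0(B)\le\varphi\le(1-c)\rho_0(B)$ on $[-B,B]$. It follows that
\begin{equation}\label{dens}
\rho_-\asymp\rho_0\ \ (|x|<B),\qquad \rho_+\ge c\rho_0(B)\,\er^{-\kappa(|x|-B)_+},\qquad|\rho_\pm'|\le C\rho_\pm,
\end{equation}
the last bound for $\rho_-$ again on $|x|<B$. Also $\tau\asymp\rho_0(B)$ and $F\asymp(1+B)\tau$.

For $B<B'\le B+1$ we apply \eqref{harnack} to $d=\varphi_B-\varphi_{B'}$. This function is $\asymp\rho_0(B)$ on $B<|x|<B'$ and zero beyond. So $\tau$ and $F$ are continuous and strictly decreasing in $B$, with $dF/d\tau\asymp1+B$. In particular $F$ takes every value in $(0,\frac12]$. Moreover $(1-R*)d$ vanishes on $[-B,B]$ and has $L^1$ norm $O((B'-B)\rho_0(B))$. By \eqref{omega} below, this gives $|d\cE/d\tau|\le C\tau$.

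Now let $L^\theta\le n\le L/2$, and choose $B$ with $F=n/L$. Then $\lambda_B=L\rho_0(B)\ge cn/\log L$. Put $V^c=L\int_0^x(\rho_+,-\rho_-)$ and $U^c=U[V^c]$. The identities $S=P_2+P_1*S$ and $R=P_1+P_2*S$ show that $U^c_1=V^c_1$ everywhere and $U^c_2=V^c_2$ on $[-B,B]$. We call $x>0$ for the first component, and $0<x\le B$ for the second, the \emph{active set}.

Fix a small $\epsilon>0$ and a large constant $C_0$, and define
\begin{gather*}
X=B+\frac{1-\epsilon}\kappa\log\lambda_B,\qquad \kappa'=(1-\epsilon)\kappa,\qquad T(x)=\frac{\cosh\kappa'x}{\cosh\kappa'X},\qquad\delta=\lambda_B^{-1+3\epsilon},\\
\eta_2=\delta\,\big(2+\cos(x/X)\big),\qquad \eta_1=\min(C_0,\ \eta_2+C_0T).
\end{gather*}
Let $\tU=U^c\pm\eta$ on $x>0$. Both components are strictly monotone on the active set, because $L\rho_+\ge c\lambda_B^\epsilon$ for $x\le X$ and $\eta_1$ is constant for $x\ge X$.

We place the positive roots at the points of the active set where $\tU_i$ takes the quantum numbers, and at infinity if there is no such point. Since $\eta_2<\frac12$, all $y_j$ lie in $(-B,B)$. The two signs give configurations $\tV=V^\up$ and $\tV=V^\dn$ with $V^\up\ge V^\dn$. They satisfy $\tV_2=V_2^c$ for $x>B$, and
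\begin{equation}\label{sand}
\pm(\tV-V^c)\le\eta\pm\saw(\tU)\quad\text{on the active set.}
\end{equation}
Suppose $0\le x\le X$ and $|w(t)|+|w'(t)|\le\er^{-|t-x|}$. We use Lemma \ref{sawlem}(a) and \eqref{dens} for $t\le X$, and $|\saw|\le\frac12$ for $t>X$. This gives
\begin{equation}\label{sawerr}
\int_{\rm active}w\saw(\tU_i)=O\big(\lambda_B^{-1}\er^{\kappa(x-B)_+}+\er^{x-X}\big)=O\big(\lambda_B^{-1}+T(x)\big),
\end{equation}
with a constant that does not depend on $C_0$.

By \eqref{sand}, the two configurations are barriers if $\eta-\cP\eta$ exceeds the sawtooth contribution on the active set. Here $\eta$ is extended as an even function, which only increases $\cP\eta$. We have $(1-\cP)\eta_2\ep\ge c\delta X^{-2}\ep$ for $|x|\le X$. We also have $T-P_1*T\ge cT$, because $\int P_1\cosh\kappa'x=\sin((\pi-2\gamma)\kappa')/\sin(\pi\kappa')<1$. There are three cases.

(i) First component, $\eta_1(x)=C_0$. The margin is at least $\frac{2\gamma}\pi(C_0-3\delta)>\frac12$, and the sawtooth contributes at most $\frac12$.

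(ii) First component, $\eta_1(x)<C_0$, so that $x<X$. The margin is at least $c\delta X^{-2}+cC_0T(x)$. This exceeds \eqref{sawerr} when $C_0$ is large.

(iii) Second component, $x\le B$. The margin is at least $c\delta X^{-2}-CC_0T(B)$. This exceeds \eqref{sawerr}, since $T(B)\le2\lambda_B^{-1+2\epsilon}$ and $X=O(\log L)$.

Lemma \ref{comp} now gives an $n$-state $V$ between the barriers. By \eqref{sand} and \eqref{sawerr},
\begin{equation}\label{weak}
|V-V^c|\le C,\qquad\int_0^\infty w\,(V_i-V_i^c)=O(\delta)
\end{equation}
for the weights $w$ above with $x\le B$. A weight that changes sign is written as a difference of two positive ones. Choosing $w=k_0'$ we obtain $s=L\tau(B)+O(\delta)$. Since $dF/d\tau=O(\log L)$, this is the first formula of part (c), after renaming $\epsilon$.

Appendix A expands $F$ around
\begin{equation}\label{F0}
F_0(\tau)=\frac{2\tau}\pi\Big[\log\frac{2^g}{L_0|\tau|}+1\Big].
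\end{equation}
Stirling's formula gives $\nO(s)=LF_0(s/L)+O(1/s)$. So \eqref{dev} follows from that expansion.

\section{Barriers: ODE version}

For small $n$ the outermost roots are sparse, and we take them from the spectrum of the ODE. Write $\bs=1+|s|$, $\lambda(x)=L\er^{-gx}$, and fix $\mu'<\mu$ with $g\mu'>1$. Put
\[
\ell^s(x)=\Big(\frac L4-\frac{\lambda(x)}\pi\Big)\emi+\Big(\frac{gs}\pi x+\frac{n-\nO(s)}2\Big)\ep.
\]
For each real $s$, Appendix B constructs a pair $V^s$ of step functions and a smooth pair $U^s$. The jumps of $V^s$ accumulate only at $-\infty$, and $V^s(+\infty)=\frac12(M_+,-M_-)$. With $Y=U^s-\ell^s$ and $\Xi^s=V^s-U^s$, the following hold.

\begin{itemize}
\item[(O1)] $U_i^s=V_i^s$ at the jumps of $V_i^s$, and $V^s$ decreases as $s$ increases.
\item[(O2)] $(1-\cP)Y=\cP\,\Xi^s$, and $\int\ep\cdot\Xi^s=2\gamma s$ with a smooth cutoff at $-\infty$.
\item[(O3)] $|Y^{(m)}|\le C_m\bs^C\lambda^{-\mu'}$ for $\lambda\ge1$, and $|\Xi^s|\le C\bs^C\min(1,\lambda^{1/g})$. There are no jumps where $\lambda<c\bs^{-g}$, and $\Xi^s=\saw(U^s)$ where $\lambda\ge C\bs^C$.
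\end{itemize}
The exponent of $\bs$ depends only on $\gamma$.

Let $n\le L^\theta$ and $|s|\le L^\theta$. Define $x_*$ by $\lambda(x_*)=\lambda_*=L^{C_*\theta}$, where $C_*$ is a constant much larger than the exponents in (O3). We choose $\mu'$ close to $\mu$, and then $\theta$ so small that $x_*\asymp\log L$ and
\[
\lambda_*^3L^{-2}+\bs^C(\lambda_*/L^2)^{\mu'}\le\delta_1:=L^{-2\mu+\epsilon/2}.
\]
Let $\Delta=\delta_1\log^3L$. As $\nO'\asymp\log L$ in this range, there are $s^\up<s^\dn$ with $n-\nO(s^\up)=\Delta$ and $n-\nO(s^\dn)=-\Delta$.

We need two auxiliary functions, both smooth with bounded derivatives. The function $h$ is odd, equals $1$ for $x\ge x_*$, and is concave on $x>0$, with $-h''\ge cx_*^{-2}$ on $[1,x_*-1]$. The function $\chi$ rises from $0$ to $1$ on $[x_*-1,x_*]$. For $s=s^\up$ and $s=s^\dn$ respectively, define the odd function
\begin{gather*}
\tU=LN_0\emi+\Big(\frac{gs}\pi x\pm\frac\Delta2h\Big)\ep+Y(x)-Y(-x)-\chi r\qquad(x\ge0),\\
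r=\Big(LN_0-\frac L4+\frac\lambda\pi\Big)\emi-Y(-x).
\end{gather*}
Then $\tU=U^s$ for $x\ge x_*$. By (O3), $|r|\le C\delta_1\er^{-g\mu'(x-x_*)}$ for $x\ge x_*-1$.

On $|x|\le x_*+1$ the derivative of $LN_0$ dominates that of all other terms, so Lemma \ref{sawlem}(b) applies to $\tU$. Let $\tV$ have its jumps where $\tU$ takes the quantum numbers for $|x|\le x_*$, and let $\tV=V^s$ for $x\ge x_*$. By (O1) this is a configuration of $M_\pm$ points, and $\tU_i=\tV_i$ at all jumps.

\medskip\noindent\emph{The barrier inequalities.} Put $\widetilde\Xi=\tV-\tU$, and extend $\chi r$ as an odd function. From (O2),
\begin{equation}\label{resid}
U[\tV]-\tU=\cP\big[\widetilde\Xi-\Xi^s+\Xi^s(-\,\cdot)\big]+(1-\cP)(\chi r)\mp\frac\Delta2(1-\cP)h\,\ep.
\end{equation}
For $x\ge x_*$ the terms $\widetilde\Xi$ and $\Xi^s$ cancel, and similarly for $x\le-x_*$. After a smooth partition of unity, the square bracket therefore consists of sawtooth terms of frequency at least $c\lambda_*$. Beyond $x_*$ the frequency grows exponentially. Let
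\[
\vartheta(x)=\min(x,1)\,\er^{-(x-x_*)_+}.
\]
By Lemma \ref{sawlem}(b), the first term in \eqref{resid} is $O(L^{-N}\vartheta)$ for every $N$. The second is $O(\delta_1\vartheta)$. The factor $\min(x,1)$ arises because both terms are odd and obey the same bounds after differentiation.

For the third term put $P=P_1+P_2$ and $J(x)=\int_{|x|}^\infty(t-|x|)P(t)\,dt$. Then $h-P*h=-J*h''$, and $-J'\asymp\er^{-x}$ for $x>0$. Hence
\[
h-P*h=\int_0^\infty\big[J(x-t)-J(x+t)\big]\,|h''(t)|\,dt\ge cx_*^{-2}\vartheta(x).
\]
This term dominates, so that
\begin{equation}\label{strict}
\pm\big(\tU-U[\tV]\big)\ge c\Delta x_*^{-2}\vartheta\,\ep\quad(x>0),\qquad\int\big|\tU-U[\tV]\big|=O(\Delta).
\end{equation}
The two choices of $s$ thus give an upper barrier $V^\up$ and a lower barrier $V^\dn$.

\medskip\noindent\emph{Their order.} For $x\ge x_*$ we have $V^\up\ge V^\dn$ by (O1). Let $Z=\tU^\up-\tU^\dn$. Let $0\le\chi_1\le1$ be a smooth even cutoff, equal to $1$ on $[0,x_*]$ and to $0$ beyond $x_*+1$. By \eqref{strict} and Lemma \ref{sawlem}(b),
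\[
Z\ge\cP\big(\chi_1(V^\up-V^\dn)\big)+c\Delta x_*^{-2}\vartheta\,\ep>\cP(\chi_1Z)\qquad\text{on }(0,x_*+1].
\]
The kernel is non-negative and has mass at most one. So $Z$ cannot have a negative minimum on $[0,x_*+1]$. Hence $Z\ge0$ there, and $V^\up\ge V^\dn$ everywhere.

\medskip\noindent\emph{The quasi-momentum.} We evaluate \eqref{dressed} on a barrier. By \eqref{strict} we may replace $\Xi$ by $\widetilde\Xi$, with error $O(\Delta)$. The dense region is negligible by Lemma \ref{sawlem}(b). For $x\ge x_*$ we have $\tanh gx=1+O(\lambda_*^2/L^2)$. The sum rule in (O2) then gives $K[\tV]=4g\gamma s+O(\Delta)$.

Lemma \ref{comp} gives an $n$-state with $K[V^\dn]\le K\le K[V^\up]$. Its parameter is $s=s^\up+O(\Delta)$. Hence $n-\nO(s)=O(\Delta\log L)$, which is the first formula of part (b).

\section{Analytical study of the energy}

\noindent\emph{Part (c).} We subtract \eqref{dressed} for $V^c$ from \eqref{dressed} for the state $V$, and split the integral at $|x|=B$.

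In the outer part we have $\Xi-\Xi^c=(1-\cP)(V-V^c)$, and we move $1-\cP$ onto the cut-off function $\rho_0'$. The resulting weight is $O(\rho_0(B)\er^{-||x|-B|})$. So is its derivative, apart from one jump, which Lemma \ref{sawlem}(a) allows. By \eqref{weak} this part is $O(\rho_0(B)\delta)$.

In the inner part $\Xi^c=0$. The difference $U[V]-U^c=\cP(V-V^c)$ has bounded derivatives, so $|U_i'|\asymp L\rho_0$ there. Thus $\Xi=\saw(U)$, except on end intervals of length $O(1/\lambda_B)$. By Lemma \ref{sawlem}(a) this part is $O((1+B)/L)$.

Finally, $|d\cE/d\tau|\le C\tau$ allows us to replace $\tau(B)$ by $s/L$. All errors are $O(L^{-1+3\epsilon})$, which proves part (c).

\medskip\noindent\emph{Part (b).} We use a real-variable form of the dilogarithm argument of \cite{KBP}, which was applied to this model in \cite{AK}. The barriers give $|V-LN_0\emi|\le L^{C\theta}$, with $C$ independent of $C_*$. Therefore $U=U[V]$ is monotone on $|x|\le x_*$, and Lemma \ref{sawlem}(b) applies to $\Xi=\saw(U)$ there. Elsewhere $\Xi=O(L^{C\theta})$. It decays exponentially beyond the last root, which lies at $O(\log L)$.

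Now let $\chi$ rise smoothly from $0$ to $1$ on $[-1,1]$, with $\chi(x)+\chi(-x)=1$. By the Bethe equations $\Xi_i^2$ is continuous at the roots. Between them its derivative is $-2\Xi_iU_i'$. Hence
\[
\int\chi\,\Xi\cdot U'=\frac12\int\chi'\,|\Xi|^2=\frac1{12}+O(L^{-N}).
\]
We insert $U'=L\rho_0\emi+\cG'*\Xi$, with the kernel $\cG$ of \eqref{G}. As $\cG'$ is odd and symmetric, the term that pairs $\chi\Xi$ with itself vanishes.

In the term that pairs $\chi\Xi$ with $(1-\chi)\Xi$, only points at distance about $2x_*$ or more matter. There $\cG'$ may be replaced by its limit. The term then equals $I^2/(4\gamma(\pi-2\gamma))$, where $I=\int\chi\,\ep\cdot\Xi$. By \eqref{dressed}, $I=2\gamma s+O(L^{-2+C\theta})$. We arrive at
\[
L\int\chi\rho_0\,\emi\cdot\Xi=\frac1{12}-\frac{s^2}\zeta+O(L^{-2\mu'+C\theta}).
\]
For $x\ge x_*-1$ we have $\rho_0'=-g\rho_0\,(1+O(\lambda_*^2/L^2))$. With \eqref{dressed} this gives the energy in part (b).

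\medskip\noindent\emph{Part (a).} Take $\epsilon=\mu$ in part (b), and choose the corresponding $\theta$ below $\mu/4$. By \eqref{nODE}, \eqref{nL} and \eqref{F0},
\[
n_L(s)-\nO(s)=L\,(F-F_0)(s/L).
\]
Appendix A gives $F-F_0=O(|\tau|^{1+\mu})$ and $\cE=e_0+4\pi v_F\tau^2/\zeta+O(|\tau|^{2+\mu})$. So part (b) implies part (a) for $n\le L^\theta$.

For $n\ge L^\theta$ we have $s\ge cL^\theta/\log L$, and the square bracket in \eqref{nL} is $O(1/s)$. Part (c), with $\epsilon$ small compared with $\theta$, then implies part (a). This completes the proof of the theorem.

\section{Conclusion}

The first question concerned the range of the ODE/IQFT condition. It holds far beyond the fixed-$s$ limit for which it was derived, but it fails well before $n$ becomes macroscopic. Equation \eqref{dev} gives the threshold and the leading deviation. The second question is answered by \eqref{nL}. The linear integral equation supplies the smooth part of the condition, and the ODE contributes the difference between $\log\Gamma$ and its Stirling approximation. The barriers use no information on the zeros of $\Lambda$, so the construction need not be changed each time these zeros cross a contour.

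Several points remain open. We construct an $n$-state for each $n$, but do not prove that it is unique. For fixed $n$ and $\gamma\le\pi/3$, our error $O(L^{-2+\epsilon})$ falls short of the numerical rate of \cite{AK} by the $\epsilon$. For $\gamma>\pi/3$ we prove that the slower power $L^{-2\zeta}$ is present only for large $s$. At $\gamma=2\pi/5$ the coefficient $C_2$ vanishes and the threshold is not determined. Descendant states, twisted boundary conditions and non-zero magnetization are not covered.

\appendix
\numberwithin{equation}{section}

\section{Fourier transforms and Wiener--Hopf analysis}

With $\hat w(k)=\int\er^{\ir kx}w\,dx$ and $\gamma'=\frac\pi2-\gamma$, we have $\hat\rho_0=1/(2\cosh\gamma'k)$ and
\[
\hat P_1=\frac{\sinh2\gamma'k}{\sinh\pi k},\quad\hat P_2=\frac{\sinh2\gamma k}{\sinh\pi k},\quad
\widehat{f'}=\frac{\sinh\gamma k}{\sinh\frac\pi2k},\quad\hat k_0=\frac{2\pi\sinh\gamma k}{k\cosh\frac\pi2k}.
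\]
The symbols of $1-\cP$ on $\emi$ and on $\ep$ are, respectively,
\[
\frac{2\sinh\gamma k\,\cosh\gamma'k}{\sinh\frac\pi2k},\qquad\frac{2\sinh\gamma k\,\sinh\gamma'k}{\cosh\frac\pi2k}.
\]
Therefore $f\emi=(1-\cP)N_0\emi$ and $-k_0'\ep=(1-\cP)\,g\tanh(gx)\,\ep$, which gives \eqref{dressed}. The second symbol has a double zero at $k=0$. All other zeros of the two symbols have $|\Im k|\ge g\mu$. So there is a smooth even kernel $\cG$ with $(1-\cP)\cG=\cP$ and
\begin{equation}\label{G}
\cG(x)=-\frac{|x|\;\ep\ep^{T}}{4\gamma(\pi-2\gamma)}+O(\er^{-g\mu'|x|}),
\end{equation}
where the asymptotics may be differentiated. The bounds on $R$ and $S$ follow from the inverse transform of $\cosh(\alpha k)/\cosh(\beta k)$ for $|\alpha|<\beta$, which is
\[
\frac{\cos(\pi\alpha/2\beta)\cosh(\pi x/2\beta)}{\beta\,[\cosh(\pi x/\beta)+\cos(\pi\alpha/\beta)]}.
\]

\medskip\noindent\emph{Exact relations.} Let $\omega=\varphi-R*\varphi$. It is even, vanishes on $[-B,B]$ and has integral zero. Since $(\Xi^c)'=(0,L\omega)$, equation \eqref{dressed} gives
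\begin{equation}\label{omega}
\tau=-\frac1{4g\gamma}\int\omega\log(2\cosh gx),\qquad\cE-e_0=2\pi\sin2\gamma\int\rho_0\,\omega.
\end{equation}
We factorize $A(v)=1-\hat R(\ir v)=H(v)H(-v)$, where $H(v)=vG(v)$ and
\[
G(v)=\sqrt{\frac{2\pi}{ag}}\;\frac{\Gamma(\frac12+\frac va+\frac vg)\,\er^{\beta_0v}}{\Gamma(1+\frac va)\,\Gamma(1+\frac vg)}.
\]
The real constant $\beta_0$ is fixed by $H(v)\to1$ as $v\to\infty$ in $\Re v\ge0$. It drops out of all results. Note that $G(0)^2=2\gamma(\pi-2\gamma)$.

Put $\Omega(v)=\int_0^\infty\omega(B+t)\er^{-vt}dt=-m_1v+\frac12m_2v^2+\dots$ and $\tau_0=-m_1/(2\gamma)$. We evaluate $\hat\varphi=\hat\omega/(1-\hat R)$ at $k=0$, and expand the logarithm in \eqref{omega}. This gives
\begin{equation}\label{exact}
F=\frac{g\tau_0}\pi\Big(2B+\frac{m_2}{m_1}\Big),\qquad\tau=\tau_0-\frac{\Omega(2g)\,\er^{-2gB}}{2g\gamma}+O(\er^{-5gB}).
\end{equation}

\medskip\noindent\emph{Half-line solutions.} For $p>0$ let
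\[
\phi_p(t)=\frac1{2\pi\ir}\int_{\Re v=0^-}\frac{H(p)\,\er^{vt}}{(v+p)H(-v)}\,dv.
\]
Closing the contour to the left gives $\phi_p=\er^{-pt}$ for $t>0$. The function $\phi_p-R*\phi_p$ has Laplace transform $H(v)H(p)/(v+p)$, so it vanishes for $t<0$. As $t\to-\infty$, $\phi_p$ tends to $c_p=G(p)/G(0)$. The corrections come from the zeros of $A$ at multiples of $a$ and $g$. In particular,
\[
\phi_g-c_g=
\begin{cases}
O(\er^{gt}),&\zeta>1,\\[2pt]
\dfrac{H(g)^2}{4g\gamma^2}\,t\,\er^{gt}+O(\er^{gt}),&\zeta=1,\\[8pt]
\dfrac{H(g)H(a)\cot\pi\zeta}{2\gamma(a+g)}\,\er^{at}+O(\er^{p't}),\quad a<p'<\min(2a,g),&\zeta<1.
\end{cases}
\]

Any finite sum $\sum_pb_p[\phi_p(x-B)+\phi_p(-x-B)-c_p]$ solves the first equation in \eqref{phi}. At $x=B+t>B$ it equals $\sum_pb_p[\er^{-pt}+\phi_p(-2B-t)-c_p]$. If this differs from $\rho_0$ by $O(\delta_B\er^{-t})$, then by \eqref{harnack} the sum differs from $\varphi$ by $O(\delta_B)$ inside. The error in $\omega(B+t)$ is then $O(\delta_B\er^{-\kappa t})$. So $m_1$, $m_2$, $\Omega(g)$ and $\Omega(2g)$ are given, up to $O(\delta_B)$, by
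\[
\Omega(v)=H(v)\sum_p\frac{b_pH(p)}{v+p}.
\]

We take a term with $p=g$ and amplitude $b=\frac g\pi\er^{-gB}$. For $\zeta\le1$ we add a term with $p=a$, whose amplitude $b_a$ cancels the leading part of $b\,[\phi_g(-2B-t)-c_g]$. Then $\delta_B=O(b\,\er^{-2gB})$ for $\zeta\ge1$, and $\delta_B=O(b\,\er^{-2p'B})$ for $\zeta<1$. Put $d=b_aG(a)/(bG(g))$, with $d=0$ for $\zeta>1$. Up to relative errors $O(\delta_B/b+d^2)$,
\[
\tau_0=\frac{G(g)}{G(0)}\er^{-gB}(1+d),\qquad\frac{m_2}{2m_1}=\frac1g-\frac{G'(0)}{G(0)}+d\Big(\frac1a-\frac1g\Big).
\]
We have $G(g)/G(0)=\er^{\beta_0g}/(2L_0)$ and $gG'(0)/G(0)=\beta_0g-(g+1)\log2$. Eliminating $B$ from \eqref{exact}, we find
\[
F=F_0(\tau_0)+\frac{2\tau_0}{\pi\zeta}\,d+O\big(\tau_0(\delta_B/b+d^2)\big),\qquad
\tau_0=\tau+\Big(\frac23\,\frac{G(0)G(2g)}{G(g)^2}+o(1)\Big)\tau^3.
\]
The coefficient of $\tau^3$ equals $\pi C_1/2$. The values of $d$ are
\[
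d\simeq\tau^2\log\frac1\tau\quad(\zeta=1),\qquad
d\simeq-\frac{\zeta\cot\pi\zeta}{1+\zeta}\,\frac{\Gamma(\frac32+\zeta)^2}{\Gamma(1+\zeta)^2}\,(2L_0\tau)^{2\zeta}\quad(\zeta<1).
\]
Since $F_0'(\tau)\simeq\frac2\pi\log\frac1\tau$, this is the expansion of $F-F_0$ stated in \eqref{dev}. Finally, \eqref{omega} gives
\[
\cE-e_0=4\pi\sin2\gamma\;b\,\Omega(g)+O(\tau^4)=\frac{4\pi v_F}\zeta\tau^2+O(\tau^{2+\mu}).
\]

\section{The differential equation}

After a change of variables, the ODE of \cite{BKKL19,BKKL21} for our states is
\begin{equation}\label{ODE}
\psi''(y)=\big(\er^{ay}-z^2\er^{2y}-2sz\,\er^y\big)\psi(y).
\end{equation}
We derive (O1)--(O3) from it, keeping track of the dependence on $s$.

Let $\psi$ be the solution that tends to $1$ as $y\to-\infty$. It is a power series in $z\er^y$ and $\er^{ay}$. The usual Volterra construction \cite{Sib,DT} gives a solution $\Psi$, entire in $z$, with $\Psi\simeq\er^{-ay/4-\Sigma}$ as $\Re y\to\infty$ in $|\Im y|<3\gamma$. Here $\Sigma$ is the non-decaying part of the termwise primitive of the binomial series of $(\er^{ay}-z^2\er^{2y})^{1/2}$. The Volterra equation is a contraction for $y\ge C\log(2+|z|)$. Gronwall's inequality on the remaining range shows that the Wronskian $D(z)=W[\Psi,\psi]$ has finite order.

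\medskip\noindent\emph{Zeros.} At a zero of $D$ put $b_j=\int\er^{jy}|\psi|^2$ for $j=1,2$. Then
\[
z^2b_2+2sz\,b_1=\int\big(|\psi'|^2+\er^{ay}|\psi|^2\big)\ge c\,(b_1+b_2).
\]
Hence $z$ is real, $|z|\ge c/\bs$, and $z(zb_2+sb_1)>0$. By the last inequality, the difference of the Pr\"ufer angles of $\psi$ and $\Psi$ crosses multiples of $\pi$ only upwards as $|z|$ grows. So the zeros are simple, and the $j$-th zero on either side of $0$ belongs to a solution with $j-1$ nodes. Perturbation theory gives $dz/ds=-zb_1/(zb_2+sb_1)<0$.

Let $n_\pm(\xi)$ count the zeros with $0<\pm z<\er^\xi$, and put $\mathbf n=(n_+,-n_-)$.

\medskip\noindent\emph{Bethe equations.} The functions $\Psi_\pm=\Psi(y\pm2\ir\gamma,\er^{\mp2\ir\gamma}z)$ also solve \eqref{ODE}, and $W[\Psi_\pm,\psi]=D(\er^{\mp2\ir\gamma}z)$. The asymptotics give $W[\Psi,\Psi_\pm]=\mp\ir\,\text{const}\cdot\er^{\mp\ir c_gz^g}$. The real number $c_g$ comes from a term in $\Sigma$ linear in $y$, and it vanishes unless $g$ is an even integer. The cross ratio
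\[
\mathfrak a(z)=-\frac{W[\Psi_+,\psi]\,W[\Psi,\Psi_-]}{W[\Psi_-,\psi]\,W[\Psi,\Psi_+]}=\er^{2\ir c_gz^g}\,\frac{D(\er^{-2\ir\gamma}z)}{D(\er^{2\ir\gamma}z)}
\]
is unimodular for real $z$ and equals $-1$ at the zeros of $D$. Define
\[
\mathbf u(\xi)=\frac1{2\pi}\big(\arg\mathfrak a(\er^\xi),\,-\arg\mathfrak a(-\er^\xi)\big),\qquad\mathbf u(-\infty)=0.
\]
The cross ratio does not depend on normalizations, so it is continuous in $(a,s)$, as are the zeros. The half-integer value of $\mathbf u_i$ at the $j$-th zero is therefore independent of $(a,s)$. For $a=4$, $s=0$, equation \eqref{ODE} is the radial oscillator in two dimensions, with $z_j^2=4j-2$ and $\mathfrak a=\er^{\ir\pi z^2/2}$. Thus $\mathbf u_i=\mathbf n_i$ at all jumps, for all $(a,s)$.

We set $L_0\er^{g\xi}=\lambda(x)$, $V^s=\frac12(M_+,-M_-)-\mathbf n$ and $U^s=\frac12(M_+,-M_-)-\mathbf u$. This proves (O1). In the same variables $\ell^s=\frac12(M_+,-M_-)-\mathbf l$, where
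\[
\mathbf l=\frac{L_0}\pi\er^{g\xi}\,\emi+\frac1\pi\Big[gs(\xi+\log2)-\Im\log\Gamma(\tfrac12+\ir s)\Big]\ep.
\]

\medskip\noindent\emph{Large zeros.} Let $z\ge C\bs^2$. The negative zeros follow by $s\to-s$. With $t=z\er^y$, the function $t^{1/2}\psi$ solves $v''+Qv=0$, where
\[
Q=1+\frac{2s}t+\frac1{4t^2}-z^{-a}t^\zeta.
\]
For $t\le z$ we have $0\le z^{-a}t^\zeta\le z^{-2}$. We apply Sturm comparison with the two Coulomb equations in which this term is replaced by $0$ and by $z^{-2}$. The Pr\"ufer angle at $t=z$ is then
\[
z+s\log2z+\tfrac\pi4-\Im\log\Gamma(\tfrac12+\ir s)+O(\bs^2/z).
\]
The branch is fixed by continuity from the Bessel case $s=0$.

For $t\ge z$ there is one simple turning point $t_*\simeq z^g$. The Liouville--Green and Airy approximations \cite[Chs.~6, 11]{Olv} apply with error $O(1/z)$. They add the phase
\[
\frac\pi4+\int_z^{t_*}\!\sqrt Q\,dt=\frac\pi4+L_0z^g-z+s\log\big(2^{2/\zeta}z^{g-1}\big)+O(\bs^2/z).
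\]
At the $j$-th zero the sum of the two phases is $j\pi$. So for $\er^\xi\ge C\bs^2$ we have $\mathbf n-\mathbf l=O(1)$, and $\mathbf n_i-\mathbf l_i=O(\bs^2\er^{-\xi})$ at the jumps. For all $\xi$ it follows that $|\mathbf n-\mathbf l|\le C\bs^C(1+(-\xi)_+)$.

\medskip\noindent\emph{Integral equation.} For $\xi<0$ the kernel $\cP(\xi)$ is a power series in $\er^\xi$. Let $\cP_N$ be $\cP$ minus its first $N$ terms, with $N$ large. By Hadamard's factorization, $\mathbf u$ equals $\cP_N\mathbf n$ up to a combination of $\er^{g\xi}$ and $\er^{k\xi}$, $1\le k\le N$.

The linear part of $\mathbf l$ is invariant under $\cP$. We split the exponential part at $\xi=0$. The operator $\partial_\xi-g$ maps $\cP_N(\er^{g\xi}1_{\xi>0})+\cP(\er^{g\xi}1_{\xi<0})$ to $\cP_N-\cP$, which is a polynomial in $\er^\xi$. Hence $\mathbf u-\mathbf l-\cP(\mathbf n-\mathbf l)$ is a combination of $\er^{k\xi}$, $\er^{g\xi}$ and $\xi\er^{g\xi}$. Each component is bounded along the corresponding zeros, so it vanishes:
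\begin{equation}\label{kink}
\mathbf u-\mathbf l=\cP(\mathbf n-\mathbf l).
\end{equation}
This is the first statement of (O2).

\medskip\noindent\emph{Decay.} By \eqref{kink}, all derivatives of $\mathbf u-\mathbf l$ are $O(\bs^C)$ for $\xi\ge0$. So $\mathbf u$ is monotone, and $\mathbf n-\mathbf u=\saw(\mathbf u)$, once $\er^\xi\ge C\bs^C$. For $\xi<0$, equation \eqref{kink} and the lower bound on the zeros give $\mathbf u=O(\bs^C\er^\xi)$.

Let $\cG_+$ be $\cG$ minus its linear asymptote at $+\infty$. By Lemma \ref{sawlem}(b), the convolution $\cG_+*(\mathbf n-\mathbf u)$ converges when it is summed over a smooth partition of unity. It is $O(\bs^C\er^{-g\mu'\xi})$ for $\xi\ge-C$, with all derivatives. Its difference from $\mathbf u-\mathbf l$ grows at most linearly and is annihilated by $1-\cP$. The only real zero of the symbols is $k=0$, so this difference is a linear function. It tends to zero along the zeros of $D$, hence it vanishes. This proves (O3).

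Finally, $\ep\cdot Y$ tends to $0$ as $x\to-\infty$ and has asymptotic slope $-2gs/\pi$ as $x\to+\infty$. The kernel $P_1+P_2$ has variance $2\gamma(\pi-2\gamma)$. Integrating $(1-\cP)Y=\cP\,\Xi^s$ therefore gives
\[
\int\ep\cdot\Xi^s=\gamma(\pi-2\gamma)\,\frac{2gs}\pi=2\gamma s,
\]
which completes (O2).

\end{document}
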